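\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-1}
\usepackage{braket}
\usepackage{amsthm}
\usepackage{hyperref}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Exact speed limit for quantum spatial search with long-range interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum walk on a ring of $n$ spins with couplings $1/r^\alpha$ is known to find a marked site in $\mathcal O(\sqrt n)$ time for $\alpha<3/2$, with a fidelity that falls to zero at the threshold. We determine the best that any single-walker protocol can do with couplings of this strength, allowing arbitrary time dependence, internal memory and oracle strength. For $\alpha\le3/2$ the optimal fidelity after time $T$ is asymptotically $\sin^2(T/\tau)$, with an explicit $\tau$. It is attained by the unmodified chain if the couplings are ramped down at the end, so fidelity tending to one costs no extra time at leading order. At $\alpha=3/2$ the optimal time is $\sqrt{n\ln n/32}$, which rules out $\mathcal O(\sqrt n)$ search at the threshold. The time is of order $n^{\alpha-1}$ for $3/2<\alpha<2$, and we obtain its exact leading constant for $\alpha\ge2$. In every dimension $d\ge2$ and for every $\alpha$, the $\sin^2$ law holds with $\tau$ given by a convex program. For the nearest-neighbour square lattice the optimal time is $\frac18\sqrt{\pi n\ln n}$.
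\end{abstract}

\maketitle

\paragraph*{Introduction.}
Quantum mechanics allows one marked site among $n$ to be found in a time of order $\sqrt n$~\cite{Grover,FG}. When the sites have no geometry the optimum is known exactly: Zalka proved that no algorithm has a higher success probability than Grover's rotation~\cite{Zalka}. In spatial search~\cite{AA,CG} the sites form a lattice, and the walker is restricted by the available couplings. Nearest-neighbour walks with an internal state take $\mathcal O(\sqrt n)$ time in three or more dimensions~\cite{AKR,Dirac} and $\mathcal O(\sqrt{n\ln n})$ in two~\cite{Tulsi}.

Long-range couplings permit fast search even on a ring. Using the criterion of Chakraborty et al.~\cite{CNR}, Lewis et al.~\cite{Lewis} showed that the Childs--Goldstone walk with hopping $1/r^\alpha$ takes $\mathcal O(\sqrt n)$ time if $\alpha<3/2$. They argued from the free-particle light cone~\cite{Tran} that a time of order $n^{\min(\alpha-1,1)}$ is necessary, which excludes $\alpha>3/2$ and leaves $\alpha=3/2$ undecided for general protocols. King et al.~\cite{King} found the threshold $3d/2$ for the same walk in $d\le4$ dimensions. In both works the limiting fidelity is below one for $\alpha>d$ and vanishes at the threshold.

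Recently, Li~\cite{Li} proved that every local algorithm on the square lattice needs a time of order $\sqrt{n\ln n}$. The proof compares the marked and unmarked evolutions through a weight that vanishes at the marked site. It fixes the order of the search time on nearest-neighbour lattices, but it is not matched at the level of constants, and it is not evaluated for power-law couplings.

What is the highest fidelity that given couplings allow in a given time? Here we answer this question at leading order, including the constant, for power laws of every exponent in every dimension. The one exception is $d=1$ with $3/2<\alpha<2$, where we determine the time up to a constant factor. Our lower bound uses Li's idea of a vanishing weight. The new ingredients are a convex program whose optimizer supplies both the weight and a protocol that saturates it, the asymptotic solution of this program on the ring and in the plane, and an optimal protocol for the ring that needs only one global control.

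\paragraph*{Spatial search.}
The sites form the torus $\mathbb Z_L^d$, with $n=L^d$. We write $|r|$ for the Euclidean length of the shortest representative of a displacement $r$. Wave vectors $k$ lie in $(2\pi/L)\mathbb Z^d\cap(-\pi,\pi]^d$. Sums over $r$ or $k$ omit zero. Fix coupling strengths $J_r=J_{-r}\ge0$ that connect the torus.

The walker has a position and an internal register of any finite dimension. If $w$ is marked, it evolves under
\begin{equation}
H_w(t)=\sum_{x,y}\ket x\!\bra y\otimes h_{xy}(t)+\ket w\!\bra w\otimes O(t).
\label{model}
\end{equation}
A \emph{protocol} specifies an initial state, Hermitian and piecewise continuous controls, and a final measurement $\{E_w\}$, all chosen without knowledge of the marked site. The only constraint is
\begin{equation}
\|h_{xy}(t)\|\le J_{x-y}\qquad(x\ne y).
\label{constraint}
\end{equation}
The on-site terms and the oracle $O(t)$ may be arbitrarily strong. The fidelity $F$ is the probability of reporting $w$, averaged over $w$. Let $F_\star(T)$ be its supremum over protocols of duration $T$, and let $T_\star(F)$ be the infimum of the durations that reach fidelity $F$. The protocols we construct all start from the uniform state $\ket s$, end with a position measurement, and work equally well for each $w$.

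Call a family of vectors $v_r$ with $\|v_r\|\le J_r$, in any finite-dimensional Hilbert space, a \emph{design}. Define
\begin{equation}
V_k=\sum_r(1-e^{-ik\cdot r})v_r,\qquad
\tau^2=\min_v\sum_k\frac1{\|V_k\|^2}.
\label{tau}
\end{equation}
This is a convex minimization over the compact set of Gram matrices $\braket{v_r|v_{r'}}$. For a minimizing design, put $\kappa=\tau^{-2}(\sum_k\|V_k\|^{-4})^{1/2}\le1$. Our general result is that, for all $n$, $d$, $J$ and $T$,
\begin{equation}
\Bigl|\arcsin\sqrt{F_\star(T)}-\min\Bigl(\frac T\tau,\frac\pi2\Bigr)\Bigr|\le C\kappa^{1/3},
\label{main}
\end{equation}
where $C$ is an absolute constant. Whenever $\kappa\to0$, the optimal search is therefore a rotation at angular speed $1/\tau$. This and the results below are proved in the Supplementary Material.

\paragraph*{Long-range interaction model.}
On the ring we take the couplings of Ref.~\cite{Lewis},
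\begin{equation}
J_r=r^{-\alpha}+(n-r)^{-\alpha},\qquad 1\le r<n.
\end{equation}
For $d\ge2$ we take $J_r=|r|^{-\alpha}$. The exponent $\alpha\ge0$ is fixed, and $\alpha=\infty$ denotes unit nearest-neighbour couplings. We write
\begin{equation}
\Lambda=\sum_rJ_r,\qquad M=\sum_rJ_r|r|.
\end{equation}

One excitation of the XY model hops under $H=\sum_{x\ne y}J_{x-y}\ket x\!\bra y$. This corresponds to the \emph{bare} design $v_r=J_r\in\mathbb C$, for which $V_k$ equals
\begin{equation}
\epsilon_k=\sum_rJ_r(1-\cos k\cdot r).
\end{equation}
Let $\tau_0^2=\sum_k\epsilon_k^{-2}$ and $S_1=n^{-1}\sum_k\epsilon_k^{-1}$, and consider
\begin{equation}
H_{\rm search}(t)=\gamma(t)H+u\ket w\!\bra w,\qquad u=1/S_1 .
\label{search}
\end{equation}
With $\gamma=1$ this is the Childs--Goldstone walk, which peaks at time $\pi\tau_0/2$ with fidelity $F_\infty=nS_1^2/\tau_0^2$. Reference~\cite{Lewis} measures time in units of the inverse marking field, in which the peak time reads $\frac\pi2\sqrt{n/F_\infty}$.

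The missing fidelity can be recovered. At the peak, the walker occupies a state that is bound to $w$ but spread over other sites. Lowering $\gamma$ contracts this state onto $w$, and the contraction can be much faster than the search. For $d\le3$ and $0\le\alpha\le3d/2$, we give an explicit decreasing ramp with $0<\gamma\le1$ and duration $o(\tau_0)$. If it is applied after running the walk for a time $t\le\pi\tau_0/2$, then
\begin{equation}
F=\sin^2(t/\tau_0)+o(1).
\label{ramp}
\end{equation}
No internal register is used and the marking field stays constant. On the ring at $\alpha=1.4$, where Ref.~\cite{Lewis} reports a fidelity near $0.6$, the ramp gives fidelity $1-o(1)$ in the same leading-order time. At $\alpha=3/2$ it does so although $F_\infty$ is only of order $1/\ln n$. The ramp is a locally adiabatic schedule in the sense of Roland and Cerf~\cite{RC}. Other combinations of walks and adiabatic search were studied in Ref.~\cite{Morley}.

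\paragraph*{Optimal search regime.}
On the ring this protocol cannot be improved. For fixed $0<F<1$ and $n\to\infty$,
\begin{equation}
T_\star(F)=
\begin{cases}
(1+o(1))\,\tau_0\arcsin\sqrt F,&\alpha\le\frac32,\\[2pt]
\Theta(n^{\alpha-1}),&\frac32<\alpha<2,\\[2pt]
(1+o(1))\,Fn/M,&\alpha\ge2.
\end{cases}
\label{ring}
\end{equation}
Here $M\sim2\ln n$ at $\alpha=2$ and $M\to2\zeta(\alpha-1)$ for $\alpha>2$. With $\epsilon(k)=2\sum_{r=1}^\infty r^{-\alpha}(1-\cos kr)$,
\begin{equation}
\tau_0^2\sim
\begin{cases}
n/\Lambda^2,&0\le\alpha\le1,\\[2pt]
\frac n\pi\int_0^\pi\epsilon(k)^{-2}\,dk,&1<\alpha<\frac32,\\[2pt]
n\ln n/(8\pi^2),&\alpha=\frac32.
\end{cases}
\label{tauzero}
\end{equation}
Thus $\mathcal O(\sqrt n)$ search is possible if and only if $\alpha<3/2$. At the threshold, the optimal time for fidelity $1-o(1)$ is $\pi\tau_0/2\sim\sqrt{n\ln n/32}$. For $\alpha\le1$ the time is shorter than $\sqrt n$ only because the field $u$ grows with $n$. For $\alpha\ge2$, no protocol beats a classical searcher that sweeps the ring at the maximal propagation speed $M$.

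In every dimension $d\ge2$ and for every $0\le\alpha\le\infty$, we find $\kappa\to0$, so that
\begin{equation}
T_\star(F)\sim\tau\arcsin\sqrt F.
\label{higher}
\end{equation}
For $\alpha\le d$ the bare design is asymptotically optimal and $\tau\sim\sqrt n/\Lambda$. For $\alpha>d$ we have $\tau=\Theta(\sqrt n)$, except in the plane with $\alpha>3$, where
\begin{equation}
\tau\sim\frac1M\sqrt{\frac{n\ln n}{\pi}}.
\label{plane}
\end{equation}
Nearest-neighbour couplings have $M=4$. The optimal time for fidelity $1-o(1)$ is then $\frac18\sqrt{\pi n\ln n}$, which supplies, in continuous time, the exact constant for the scaling found in Ref.~\cite{Li}.

The threshold $\alpha=3d/2$ behaves differently on the ring and in the plane. For dipolar couplings in the plane ($\alpha=3$), the bare walk has $\tau_0=\Theta(\sqrt{n\ln n})$, whereas $\tau=\Theta(\sqrt n)$. Engineered couplings remove the logarithm there, while on the ring nothing does.

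\paragraph*{Dephasing noise.}
The bounds on the fidelity also hold under dephasing. Each realization of a fluctuating local field only changes $h_{xx}(t)$, so the noise-averaged fidelity is at most $F_\star(T)$. A finite quantum environment that couples to the position of the walker can be included in the internal register. Such noise therefore cannot assist the search beyond the limits above.

\paragraph*{Discussion.}
For $\alpha\le3/2$, the natural XY chain with one global ramp is asymptotically the fastest single-walker search that its couplings allow. Individual control of the bonds, internal memory and a stronger oracle give no gain at leading order.

Several limitations remain. We have not found the leading constant on the ring for $3/2<\alpha<2$. Our error bounds decay only as a power of $1/\ln n$ in the marginal cases. The protocols other than the ramp use an internal register and a shaped oracle pulse whose strength we do not bound. As in Ref.~\cite{Lewis}, there is one excitation and the preparation of $\ket s$ is not counted. Finally, the lower bounds on the time apply to open chains, whose couplings satisfy Eq.~\eqref{constraint}, but we do not claim that the constants are sharp there.

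\begin{thebibliography}{99}
\bibitem{Grover} L. K. Grover, Phys. Rev. Lett. \textbf{79}, 325 (1997).
\bibitem{FG} E. Farhi and S. Gutmann, Phys. Rev. A \textbf{57}, 2403 (1998).
\bibitem{Zalka} C. Zalka, Phys. Rev. A \textbf{60}, 2746 (1999).
\bibitem{AA} S. Aaronson and A. Ambainis, Theory Comput. \textbf{1}, 47 (2005).
\bibitem{CG} A. M. Childs and J. Goldstone, Phys. Rev. A \textbf{70}, 022314 (2004).
\bibitem{AKR} A. Ambainis, J. Kempe, and A. Rivosh, in \emph{Proc. SODA} (2005), p. 1099.
\bibitem{Dirac} A. M. Childs and J. Goldstone, Phys. Rev. A \textbf{70}, 042312 (2004).
\bibitem{Tulsi} A. Tulsi, Phys. Rev. A \textbf{78}, 012310 (2008).
\bibitem{CNR} S. Chakraborty, L. Novo, and J. Roland, Phys. Rev. A \textbf{102}, 032214 (2020).
\bibitem{Lewis} D. Lewis, A. Benhemou, N. Feinstein, L. Banchi, and S. Bose, Phys. Rev. Lett. \textbf{126}, 240502 (2021), arXiv:2010.04299.
\bibitem{Tran} M. C. Tran et al., Phys. Rev. X \textbf{10}, 031009 (2020).
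\bibitem{King} E. C. King, M. Linnebacher, P. P. Orth, M. Rizzi, and G. Morigi, \emph{Optimal spatial searches with long-range tunneling}, arXiv:2501.08148.
\bibitem{Li} W. Li, \emph{Electrostatic limits on quantum spatial search}, arXiv:2610.23560.
\bibitem{RC} J. Roland and N. J. Cerf, Phys. Rev. A \textbf{65}, 042308 (2002).
\bibitem{Morley} J. G. Morley, N. Chancellor, S. Bose, and V. Kendon, Phys. Rev. A \textbf{99}, 022339 (2019).
\bibitem{SB} R. D. Somma and S. Boixo, SIAM J. Comput. \textbf{42}, 593 (2013).
\bibitem{FLS} J. Faupin, M. Lemm, and I. M. Sigal, Phys. Rev. Lett. \textbf{128}, 150602 (2022).
\bibitem{JRS} S. Jansen, M.-B. Ruskai, and R. Seiler, J. Math. Phys. \textbf{48}, 102111 (2007).
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Section 25.11.
\bibitem{SSV} R. L. Schilling, R. Song, and Z. Vondra\v cek, \emph{Bernstein Functions}, 2nd ed. (De Gruyter, 2012), Chapter 7.
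\end{thebibliography}

\clearpage
\onecolumngrid
\appendix
\section*{Supplementary Material}

We write $a\asymp b$ if $a/b$ is bounded above and below by positive constants independent of $L$ and $k$, and $a\sim b$ if $a/b\to1$. The position operator is $X$, and $P_w$ projects onto site $w$. Three lemmas on the dispersion relation are proved in the last section.

\section{Upper bound on the fidelity}

Let $p$ be a probability distribution on the nonzero wave vectors, and put
\[
\|p\|^2=\sum_kp_k^2,\qquad \Omega_p^2=\max_v\sum_kp_k^2\|V_k\|^2 .
\]
We first show that every protocol satisfies
\begin{equation}
\arcsin\sqrt F\le\Omega_pT+4\|p\|.
\label{speed}
\end{equation}

Let $H_\varnothing(t)$ be the Hamiltonian~\eqref{model} without the oracle. Let $\psi_\varnothing(t)$ and $\psi_w(t)$ be the states evolved by $H_\varnothing$ and $H_w$. The initial state may be taken pure. Define $\chi_w=\sum_kp_ke^{ik\cdot(X-w)}$. As in Ref.~\cite{Li}, the relevant property of the weight $1-\chi_w$ is that it vanishes at $w$. Introduce a label register and the vectors
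\[
\Psi=\frac1{\sqrt n}\sum_w\ket w\otimes\psi_w,\qquad
\Psi_\varnothing=\frac1{\sqrt n}\sum_w\ket w\otimes\psi_\varnothing,\qquad
\Phi=\frac1{\sqrt n}\sum_w\ket w\otimes(1-\chi_w)\psi_\varnothing .
\]
Orthogonality of plane waves gives $\sum_w\chi_w=0$ and $n^{-1}\sum_w\chi_w^\dagger\chi_w=\|p\|^2$. Hence $\Phi-\Psi_\varnothing$ is orthogonal to $\Psi_\varnothing$ and has norm $\|p\|$. In terms of the Fubini--Study angle, $\angle(\Phi,\Psi_\varnothing)\le\|p\|$ at all times. Also $\|\Phi\|$ is constant and at least one.

The oracle annihilates $(1-\chi_w)\psi_\varnothing$, so
\begin{equation}
(i\partial_t-H_w)(1-\chi_w)\psi_\varnothing=[H_\varnothing,\chi_w]\psi_\varnothing .
\label{defect}
\end{equation}
Let $H^{(r)}=\sum_y\ket{y+r}\!\bra y\otimes h_{y+r,y}$ be the part of $H_\varnothing$ that displaces the walker by $r$. Its norm is at most $J_r$, so $v_r=H^{(r)}\psi_\varnothing$ is a design at each time. Since $H^{(r)}e^{ik\cdot X}=e^{-ik\cdot r}e^{ik\cdot X}H^{(r)}$, we have $[H_\varnothing,e^{ik\cdot X}]\psi_\varnothing=-e^{ik\cdot X}V_k$. Averaging over $w$ gives
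\[
\frac1n\sum_w\bigl\|[H_\varnothing,\chi_w]\psi_\varnothing\bigr\|^2=\sum_kp_k^2\|V_k\|^2\le\Omega_p^2 .
\]
In the interaction picture of $\bigoplus_wH_w$, the vector $\Psi$ is therefore fixed and $\Phi$ moves with speed at most $\Omega_p$. Since $\Psi(0)=\Psi_\varnothing(0)$, the triangle inequality yields
\[
\angle\bigl(\Psi(T),\Psi_\varnothing(T)\bigr)\le\Omega_pT+2\|p\| .
\]
The effect $\sum_w\ket w\!\bra w\otimes E_w$ has probability $F$ in $\Psi(T)$ and $1/n$ in $\Psi_\varnothing(T)$. A measurement cannot increase the angle between two states, so the left side is at least $\arcsin\sqrt F-\arcsin n^{-1/2}$. Finally, $\arcsin n^{-1/2}\le2n^{-1/2}\le2\|p\|$. This proves Eq.~\eqref{speed}.

We now choose $p$. The \emph{mixture} $\sqrt{1-\lambda}\,v_r\oplus\sqrt\lambda\,v'_r$ of two designs is a design, with squared norms $(1-\lambda)\|V_k\|^2+\lambda\|V'_k\|^2$. Let $v^*$ minimize Eq.~\eqref{tau}, and mix any design $v$ into it. The derivative of the objective at $\lambda=0$ is nonnegative, which means that
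\begin{equation}
\sum_k\frac{\|V_k\|^2}{\|V_k^*\|^4}\le\tau^2 .
\label{stationary}
\end{equation}
For $p_k=\|V_k^*\|^{-2}/\tau^2$ this gives $\Omega_p\le1/\tau$, and $\|p\|=\kappa$. Thus $\arcsin\sqrt{F_\star(T)}\le T/\tau+4\kappa$, which is one half of Eq.~\eqref{main}. Equation~\eqref{stationary} also gives, for every design,
\begin{equation}
\kappa\le\frac1{\tau\min_k\|V_k\|}.
\label{kappabound}
\end{equation}

\section{Protocols that attain the bound}

Take a design with all $V_k\ne0$ and a continuously differentiable real function $A$ on $[0,T]$ with $A(0)=1$. Define $N(t)\ge0$ by
\begin{equation}
N(t)^2=A(t)^2+\sum_k\Bigl|\int_0^t\dot A(t')e^{i\|V_k\|t'}dt'\Bigr|^2 .
\label{norm}
\end{equation}
We show that if $N\le1+\delta$ on $[0,T]$ for some $\delta>0$, then there is a protocol of duration $T$ with
\begin{equation}
\arcsin\sqrt F\ge\arccos\frac{N(T)}{1+2\delta}-2\sqrt\delta .
\label{steer}
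\end{equation}

The internal register is the space of the design together with two further orthonormal states $\mathsf c$ and $\mathsf f$. With $\mathsf S_r$ the translation by $r$, set
\[
H_\varnothing=B+B^\dagger,\qquad B=\sum_r(1-\mathsf S_r)\otimes\ket{v_r}\!\bra{\mathsf c}.
\]
This off-diagonal form is familiar from Dirac walks and gap amplification~\cite{Dirac,SB}, and $\mathsf f$ plays a role similar to Tulsi's ancilla~\cite{Tulsi}. The hopping block for displacement $r$ is $-\ket{v_r}\!\bra{\mathsf c}-\ket{\mathsf c}\!\bra{v_{-r}}$. Its norm is $\max(\|v_r\|,\|v_{-r}\|)$, so Eq.~\eqref{constraint} holds. The states $\ket{s,\mathsf c}$ and $\ket{w,\mathsf f}$ have zero energy. A plane wave $\ket{k,\mathsf c}$ is an equal superposition of eigenstates with energies $\pm\|V_k\|$.

Let $\psi$ solve the driven equation
\[
\dot\psi=-iH_\varnothing\psi+\sqrt n\,\dot A\ket{w,\mathsf c},\qquad\psi(0)=\ket{s,\mathsf c}.
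\]
Expanding $\ket w$ in plane waves shows that $\|\psi(t)\|=N(t)$. Complete $\psi$ to the unit vector
\[
\Xi(t)=\frac{\psi(t)}{1+2\delta}+b(t)\ket{w,\mathsf f},\qquad
b=\sqrt{1-\frac{N^2}{(1+2\delta)^2}}>0 .
\]
The vector $z=(i\partial_t-H_\varnothing)\Xi$ is supported on site $w$, and $y=P_w\Xi$ is nonzero. The number $\braket{y|z}=\braket{\Xi|z}$ is real because $\|\Xi\|$ is constant. Hence
\[
\frac{\ket z\!\bra y+\ket y\!\bra z}{\|y\|^2}-\frac{\braket{y|z}}{\|y\|^4}\ket y\!\bra y
\]
is a Hermitian operator on site $w$ that maps $\Xi$ to $z$. By translation invariance it has the form $\ket w\!\bra w\otimes O(t)$, with $O(t)$ continuous and independent of $w$. With this oracle, $\Xi$ solves the Schr\"odinger equation exactly.

The actual initial state $\ket{s,\mathsf c}$ makes an angle $\arccos[1/(1+2\delta)]\le2\sqrt\delta$ with $\Xi(0)$, and the evolution preserves this angle. Since $\Xi(T)$ has amplitude $b(T)$ on $\ket{w,\mathsf f}$, Eq.~\eqref{steer} follows.

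Now use the minimizing design and suppose that $\dot A(0)=0$. Let $\operatorname{Var}\ddot A$ be the total variation of $\ddot A$, extended by zero outside $[0,T]$. Two integrations by parts bound the modulus of the integral in Eq.~\eqref{norm} by $|\dot A(t)|/\|V_k\|+\operatorname{Var}\ddot A/\|V_k\|^2$. Therefore
\begin{equation}
N\le\sqrt{A^2+\tau^2\dot A^2}+\kappa\tau^2\operatorname{Var}\ddot A .
\label{parts}
\end{equation}

Put $\theta=\min(T/\tau,\pi/2)$ and $\eta=\kappa^{1/3}$. If $\theta\le\eta$, the remaining half of Eq.~\eqref{main} is trivial. Otherwise let $\theta_0=\theta-\eta$. Take $A=\cos(t/\tau)$ until $t=\tau\theta_0$, and then bring $\dot A$ linearly to zero in a time $\tau\eta$. The total duration is $\tau\theta\le T$, and the Hamiltonian can be switched off afterwards.

In the second stage $A$ drops by at most $\eta/2\le\sin\eta\le\cos\theta_0$. So $|A|$ and $|\dot A|$ both decrease there, and $A^2+\tau^2\dot A^2\le1$ throughout. Moreover,
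\[
\tau^2\operatorname{Var}\ddot A=2+\frac{2\sin\theta_0}{\eta}\le\frac4\eta .
\]
By Eq.~\eqref{parts} we may take $\delta=4\eta^2$, and the final value of $N$ is at most $\cos\theta_0+\delta$. The function $\arccos$ is H\"older continuous with exponent $1/2$, so Eq.~\eqref{steer} gives $\arcsin\sqrt F\ge\theta-\mathcal O(\eta)$. This completes the proof of Eq.~\eqref{main}.

When $\kappa$ is not small, take instead $A=\cos^2(\pi t/2T)$ with $T\ge\pi\tau$. Again $A^2+\tau^2\dot A^2\le1$, and now $\operatorname{Var}\ddot A=2\pi^2/T^2$. Equation~\eqref{steer} applies with $N(T)\le\delta=2\pi^2\tau^2/T^2$. For every fixed $F<1$ and any couplings, we conclude that
\begin{equation}
T_\star(F)=\mathcal O(\tau).
\label{slow}
\end{equation}

\section{Asymptotic scaling of the optimal time}

\emph{Orders of magnitude.} Lemma~\ref{symbol} and the inequality $|1-e^{-ix}-ix|\le x^2/2$ give, uniformly over designs,
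\begin{equation}
V_k=i\sum_{|r|\le1/|k|}(k\cdot r)\,v_r+\mathcal O(\epsilon_k).
\label{linear}
\end{equation}
Define $M_k=\sum_{|r|\le1/|k|}J_r|r|$ and $\omega_k=\epsilon_k+|k|M_k$. Every design has $\|V_k\|=\mathcal O(\omega_k)$. By cubic symmetry, the \emph{radial} design $v_r=J_r\,r/|r|\in\mathbb C^d$ has
\begin{equation}
V_k=\frac{iM_k}{d}\,k+\mathcal O(\epsilon_k).
\label{radial}
\end{equation}
Any fixed proper mixture of the radial and bare designs thus has $\|V_k\|\asymp\omega_k$. Together with Eq.~\eqref{kappabound}, this proves
\begin{equation}
\tau^2\asymp\sum_k\omega_k^{-2},\qquad
\kappa=\mathcal O\Bigl(\frac1{\tau\min_k\omega_k}\Bigr).
\label{orders}
\end{equation}
Put $\sigma=\alpha-d$. Summing over shells in Lemma~\ref{symbol} and in $M_k$ gives
\begin{equation}
\epsilon_k\asymp
\begin{cases}
\Lambda,&\sigma<0,\\
\ln(L|k|),&\sigma=0,\\
|k|^\sigma,&0<\sigma<2,
\end{cases}
\qquad\qquad
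\omega_k\asymp
\begin{cases}
\epsilon_k,&\sigma<1,\\
|k|\ln(2+1/|k|),&\sigma=1,\\
|k|,&\sigma>1.
\end{cases}
\label{shells}
\end{equation}
For $\sigma>1$ it also gives $\epsilon_k=o(|k|)$ as $k\to0$, uniformly in $L$.

For $\sigma>0$, the sum in Eq.~\eqref{orders} is of order $n$ whenever $\omega_k^{-2}$ is integrable at the origin. This is the case for $d\ge3$, for $d=2$ with $\sigma\le1$, and for $d=1$ with $\sigma<1/2$. The sum is of order $n\ln n$ for $d=2$ with $\sigma>1$, and for $d=1$ with $\sigma=1/2$. It is of order $n^{2\sigma}$ for $d=1$ with $1/2<\sigma<1$. For $\sigma\le0$ it is at least of order $n/\Lambda^2$.

It follows that $\tau\min_k\omega_k$ grows at least as fast as $\sqrt{\ln n}$ for all $d\ge2$, and for $d=1$ with $\alpha\le3/2$. In these cases $\kappa\to0$, and Eq.~\eqref{main} gives $T_\star(F)\sim\tau\arcsin\sqrt F$. It remains to compute the constants.

\emph{The case $\alpha\le d$.} Here $\Lambda\to\infty$ and $\sum_rJ_r^2\le2\Lambda$. Parseval's identity gives
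\[
\sum_k\|V_k\|^2=n\Bigl\|\sum_rv_r\Bigr\|^2+n\sum_r\|v_r\|^2\le n(\Lambda^2+2\Lambda).
\]
By the Cauchy--Schwarz inequality, $\tau^2\ge(1-o(1))\,n/\Lambda^2$. Parseval's identity also gives $n^{-1}\sum_k(\epsilon_k/\Lambda-1)^2\le2/\Lambda\to0$. For $\sigma<0$ the ratio $\epsilon_k/\Lambda$ is bounded below, so $\tau_0^2\sim n/\Lambda^2$. For $\sigma=0$ it is bounded below when $|k|>L^{-1/2}$. The other $\mathcal O(\sqrt n)$ wave vectors contribute $\mathcal O(\sqrt n)=o(n/\Lambda^2)$ to $\tau_0^2$, so the same conclusion holds. Since $\tau\le\tau_0$, we obtain $\tau\sim\tau_0\sim\sqrt n/\Lambda$.

\emph{The ring with $1<\alpha\le3/2$.} The periodized couplings $\tilde J_r=\sum_{j\in\mathbb Z}|r+jn|^{-\alpha}$ satisfy $\tilde J_r\ge J_r$ and $\sum_r\tilde J_r(1-e^{-ikr})=\epsilon(k)$. Let $\tilde\tau^2=\sum_k\epsilon(k)^{-2}$. By Lemma~\ref{positive}, the matrix
\begin{equation}
Q_{rr'}=\sum_k\epsilon(k)^{-4}(1-e^{ikr})(1-e^{-ikr'})
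\label{kernel}
\end{equation}
has nonnegative entries. Every design therefore obeys
\[
\sum_k\frac{\|V_k\|^2}{\epsilon(k)^4}=\sum_{r,r'}Q_{rr'}\braket{v_r|v_{r'}}\le\sum_{r,r'}Q_{rr'}\tilde J_r\tilde J_{r'}=\tilde\tau^2 .
\]
The Cauchy--Schwarz inequality now gives $\tilde\tau^4\le\tilde\tau^2\sum_k\|V_k\|^{-2}$. Hence $\tilde\tau\le\tau\le\tau_0$.

The two ends of this inequality agree asymptotically. Indeed, $0\le\epsilon(k)-\epsilon_k=\mathcal O(n^{-\sigma})$, and both terms are of order $|k|^\sigma$. Writing $k=2\pi m/n$, we get
\[
\tau_0^2-\tilde\tau^2=\mathcal O\Bigl(n^{2\sigma}\sum_{m=1}^nm^{-3\sigma}\Bigr).
\]
This is $o(n)$ for $\sigma<1/2$ and $\mathcal O(n)$ for $\sigma=1/2$, so $\tau\sim\tau_0\sim\tilde\tau$. For $\sigma<1/2$, the Riemann sum $\tilde\tau^2/n$ converges to $\pi^{-1}\int_0^\pi\epsilon(k)^{-2}dk$. For $\sigma=1/2$, Eq.~\eqref{hurwitz} below gives $\epsilon(k)^2\sim8\pi|k|$ as $k\to0$, and so
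\[
\tilde\tau^2\sim2\sum_{m=1}^{\lfloor n/2\rfloor}\frac{n}{16\pi^2m}\sim\frac{n\ln n}{8\pi^2}.
\]
This proves Eq.~\eqref{tauzero} and the first line of Eq.~\eqref{ring}.

\emph{The plane with $\alpha>3$.} Here $M$ has a finite limit, and $M-M_k\to0$ as $k\to0$, uniformly in $L$. For a design and a value of $|k|$, set
\[
a_j=\sum_{|r|\le1/|k|}r_jv_r,\qquad a(x)=x_1a_1+x_2a_2,\qquad D^2=\|a_1\|^2+\|a_2\|^2 .
\]
If $x^\perp$ is the rotation of $x$ through a right angle, then $\|a(x)\|^2+\|a(x^\perp)\|^2=|x|^2D^2$. Pairing $r$ with $r^\perp$ gives
\[
D^2=\sum_{|r|\le1/|k|}\braket{a(r)|v_r}\le\sum_{|r|\le1/|k|}J_r\|a(r)\|\le\frac{MD}{\sqrt2},
\]
so $D^2\le M^2/2$. By Eq.~\eqref{linear}, $V_k=ia(k)+o(|k|)$. Consequently, as $k\to0$,
\[
\frac12\Bigl(\frac1{\|V_k\|^2}+\frac1{\|V_{k^\perp}\|^2}\Bigr)\ge\frac2{\|V_k\|^2+\|V_{k^\perp}\|^2}\ge\frac{4-o(1)}{M^2|k|^2}.
\]
For every fixed $k_0>0$ we have $\sum_{|k|\le k_0}|k|^{-2}\sim n\ln n/(4\pi)$. Letting $n\to\infty$ and then $k_0\to0$ gives $\tau^2\ge(1-o(1))\,n\ln n/(\pi M^2)$.

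For the converse, mix the radial design with a weight $\lambda>0$ of the bare one. By Eq.~\eqref{radial}, $\|V_k\|^2=(1-\lambda+o(1))M^2|k|^2/4$ as $k\to0$. The wave vectors with $|k|>k_0$ contribute $\mathcal O(n)$ to the objective. Letting $n\to\infty$, then $k_0\to0$ and then $\lambda\to0$ proves Eq.~\eqref{plane}.

\section{Search time on the ring beyond the threshold}

Let $3/2<\alpha<2$. Equation~\eqref{slow} gives $T_\star(F)=\mathcal O(n^{\alpha-1})$. For the converse, let $p$ be uniform on the $m$ smallest positive wave vectors, with $m$ fixed so that $4/\sqrt m<\arcsin\sqrt F$. Then $\Omega_p=\mathcal O(n^{1-\alpha})$ by Eq.~\eqref{shells}, and Eq.~\eqref{speed} proves the second line of Eq.~\eqref{ring}.

Now let $\alpha\ge2$, so that $M^{(2)}=\sum_rJ_r|r|^2=o(nM)$. We prove that $F_\star(\theta n/M)\to\theta$ for every fixed $0<\theta<1$, which gives the third line.

\emph{Attainability.} Mix the radial design with a weight $0<\lambda<1$ of the bare one, and put $M'=\sqrt{1-\lambda}\,M$. For $k=2\pi m/n$ with $m$ fixed, we have $M_k\sim M$ and $\epsilon_k=o(M/n)$, so $\|V_k\|\sim M'|k|$. For all $m$, Eq.~\eqref{shells} gives $\|V_k\|\ge c\,|m|^{3/4}M/n$, with $c>0$ independent of $m$ and $n$.

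Choose $A=1-\vartheta$, where $\vartheta=M't/n$. By dominated convergence, uniformly in $0\le\vartheta\le1$,
\[
N^2=(1-\vartheta)^2+\sum_k\frac{4M'^2\sin^2(\|V_k\|t/2)}{n^2\|V_k\|^2}
\longrightarrow(1-\vartheta)^2+\sum_{m\ne0}\frac{\sin^2\pi m\vartheta}{\pi^2m^2}=1-\vartheta .
\]
Equation~\eqref{steer} applies with $\delta\to0$ and gives $F\ge\sqrt{1-\lambda}\,\theta-o(1)$ at time $\theta n/M$. Now let $\lambda\to0$.

\emph{Optimality.} Let $T=\theta n/M$, and fix $\eta>0$ with $\theta+4\eta<1$. Let $G$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[\eta,\infty)$. We first derive a light cone by the moving-cutoff method~\cite{FLS}.

For $0\le\rho\le(\theta/2+\eta)n$, the function $g_\rho(x)=G\bigl((|x-w|-\rho)/n\bigr)$ is smooth on the circle of length $n$, with $g_\rho''=\mathcal O(n^{-2})$. For a unit vector $\varphi$ with site components $\varphi_x$, the inequality $2\|\varphi_x\|\|\varphi_y\|\le\|\varphi_x\|^2+\|\varphi_y\|^2$ and Taylor's theorem give
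\[
\bigl|\langle[H_\varnothing,g_\rho]\rangle\bigr|
\le\sum_x\|\varphi_x\|^2\sum_rJ_r|g_\rho(x+r)-g_\rho(x)|
\le M\langle|g_\rho'|\rangle+\mathcal O(M^{(2)}/n^2).
\]
If $\rho$ grows at speed $M$, then $\partial_tg_\rho=-M|g_\rho'|$. So $\langle g_\rho\rangle$ increases by at most $\mathcal O(TM^{(2)}/n^2)=o(1)$ in a time $T/2$. The same holds backwards in time.

Let $U_\varnothing$ be the unmarked propagator, and let $B_w$ project onto the sites within distance $\eta n$ of $w$. Starting from $\rho=\eta n$, we obtain
\begin{equation}
\|\Pi\,U_\varnothing(T/2,t)B_w\|=o(1)\qquad(0\le t\le T)
\label{cone}
\end{equation}
for any projector $\Pi$ onto sites at distance at least $(\theta/2+2\eta)n$ from $w$. This estimate is uniform in $t$, $w$ and the protocol.

Divide the ring into $\mathcal O(1/\eta)$ arcs of length at most $\eta n$. Let $\Pi_w$ project onto the sites at distance at least $(\theta/2+2\eta)n$ from the arc containing $w$, and put
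\[
\varphi_w(t)=U_\varnothing(t,T/2)\,\Pi_w\psi_\varnothing(T/2).
\]
The adjoint of Eq.~\eqref{cone} gives $\|B_w\varphi_w(t)\|=o(1)$, so $g_0\varphi_w=\varphi_w+o(1)$. As in Eq.~\eqref{defect}, $g_0\varphi_w$ solves the marked equation up to the error $[H_\varnothing,g_0]\varphi_w$. Because $g_0'=\mathcal O(1/n)$ is supported within distance $\eta n$ of $w$,
\[
\|[H_\varnothing,g_0]\varphi_w\|\le M\|g_0'\varphi_w\|+\mathcal O(M^{(2)}/n^2)=o(1/T).
\]
The marked evolution therefore maps $\varphi_w(0)$ to $\varphi_w(T)+o(1)$. By unitarity,
\[
\|\psi_w(T)-\varphi_w(T)\|\le\|(1-\Pi_w)\psi_\varnothing(T/2)\|+o(1).
\]
Each site is in the range of $1-\Pi_w$ for at most $(\theta+6\eta)n+1$ values of $w$. So the mean square of the right side over $w$ is at most $\theta+6\eta+o(1)$. Since $\varphi_w$ depends only on the arc of $w$, we also have $n^{-1}\sum_w\|E_w^{1/2}\varphi_w(T)\|^2=\mathcal O(1/(\eta n))$. The triangle inequality gives $\sqrt F\le\sqrt{\theta+6\eta}+o(1)$, and we let $\eta\to0$.

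\section{Fidelity and duration of the ramped search}

We prove Eq.~\eqref{ramp}. The Laplacian $\mathcal L=\Lambda-H$ annihilates $\ket s$, and its other eigenvalues are $\epsilon_k\le2\Lambda$. Let $\mathcal L^+$ be its pseudoinverse. Up to a multiple of the identity and an overall sign, Eq.~\eqref{search} is $\gamma\mathcal L-uP_w$. The sign does not affect position probabilities, since the Hamiltonian and the initial state are real. Define a unit vector $\phi$ and a number $\kappa_0$ by
\[
\ket\phi=\frac{\sqrt n}{\tau_0}\mathcal L^+\ket w,\qquad
\kappa_0=\frac{\|\mathcal L^+\phi\|}{\tau_0}\le\frac1{\tau_0\min_k\epsilon_k}.
\]
For $d\le3$ and $\alpha\le3d/2$, Eq.~\eqref{shells} gives $\kappa_0\to0$. It also gives $\Lambda S_1=\mathcal O(1)$ when $\alpha>d$. For $\alpha\le d$ the latter follows from $S_1\le\tau_0/\sqrt n\sim1/\Lambda$. We take $n$ large enough that $\kappa_0\le1/4$.

\emph{Constant stage.} The Hamiltonian $K=\mathcal L-uP_w$ satisfies $K\ket s=-u\ket w/\sqrt n$ and $K\ket\phi=-\ket s/\tau_0$. For $y\perp s$ it satisfies $K\mathcal L^+y=y-u\tau_0\braket{\phi|y}\ket w/\sqrt n$. Together these identities give
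\[
K^{-1}=\mathcal L^+-\tau_0\bigl(\ket s\!\bra\phi+\ket\phi\!\bra s\bigr).
\]
The vectors $e_\pm=(\ket s\mp\ket\phi)/\sqrt2$ thus obey $\|(K^{-1}\mp\tau_0)e_\pm\|=\kappa_0\tau_0/\sqrt2$.

For $0\le t\le\pi\tau_0/2$ and real $x\ne0$,
\[
|e^{-it/x}-e^{\mp it/\tau_0}|\le4|x\mp\tau_0|/\tau_0 .
\]
For $|x|\ge\tau_0/2$ this follows by comparing the phases. For $|x|<\tau_0/2$ the right side exceeds $2$. The spectral theorem for $K^{-1}$ now yields
\begin{equation}
\bigl\|e^{-iKt}\ket s-\cos(t/\tau_0)\ket s-i\sin(t/\tau_0)\ket\phi\bigr\|\le4\kappa_0 .
\label{rabi}
\end{equation}

\emph{Ramp.} For $\mu>0$ let $R=(\mathcal L+\mu)^{-1}$ and $\phi_\mu=R\ket w/\|R\ket w\|$. The ramp is
\begin{equation}
\gamma=u\braket{w|R|w},\qquad
\gamma\frac{dt}{d\mu}=\ell(\mu):=\kappa_0^{-1/4}\mu_0^{-1/2}\mu^{-3/2},
\label{schedule}
\end{equation}
where $\mu$ runs from $\mu_0=1/(\tau_0\sqrt{\kappa_0})$ to $\mu_1=\Lambda^2/\mu_0$. It does not depend on $w$. Since $\kappa_0\tau_0\ge1/(2\Lambda)$, we have $\mu_0/\Lambda\le2\sqrt{\kappa_0}\le1$, so $\mu_0\le\mu_1$.

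The function $\gamma$ decreases with $\mu$. It starts below one, because $\sum_k\epsilon_k^{-3}\le\kappa_0\tau_0^3$ by the Cauchy--Schwarz inequality, and hence at $\mu=\mu_0$
\[
n\bigl(S_1-\braket{w|R|w}\bigr)=\sum_k\frac{\mu_0}{\epsilon_k(\epsilon_k+\mu_0)}-\frac1{\mu_0}
\ge\mu_0\tau_0^2-\mu_0^2\kappa_0\tau_0^3-\frac1{\mu_0}
=\tau_0\bigl(\kappa_0^{-1/2}-1-\kappa_0^{1/2}\bigr)>0 .
\]
Jensen's inequality gives $1/\gamma\le S_1(\mu+\Lambda)$. The duration of the ramp is therefore at most
\[
S_1\int_{\mu_0}^{\mu_1}(\mu+\Lambda)\,\ell(\mu)\,d\mu\le4\Lambda S_1\kappa_0^{1/4}\tau_0=o(\tau_0).
\]

To locate the endpoints of the path $\phi_\mu$, use
\[
\frac{\sqrt n}{\tau_0}R\ket w=\ket\phi+\frac{\ket s}{\mu\tau_0}-\mu R\ket\phi,\qquad
\mu R\ket w=\ket w-R\mathcal L\ket w .
\]
Here $\|R\phi\|\le\kappa_0\tau_0$ and $\|R\mathcal L\|\le2\Lambda/\mu$. After normalization we obtain
\begin{equation}
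\|\phi_{\mu_0}-\phi\|\le4\sqrt{\kappa_0},\qquad
\|\phi_{\mu_1}-\ket w\|\le8\sqrt{\kappa_0}.
\label{ends}
\end{equation}

It remains to show that the state follows the path. We use the standard integration by parts of adiabatic theory~\cite{JRS}, which is explicit here. Up to a phase, the propagator of the ramp obeys $iU'=\ell K_\mu U$, where primes denote $d/d\mu$ and
\[
K_\mu=\mathcal L+\mu-\frac{P_w}{\braket{w|R|w}},\qquad K_\mu\phi_\mu=0 .
\]
The derivative $\phi_\mu'=-(R-\braket{\phi_\mu|R|\phi_\mu})\phi_\mu$ is orthogonal to $\phi_\mu$. So $\xi=R\phi_\mu'$ satisfies $\braket{w|\xi}=0$ and $K_\mu\xi=\phi_\mu'$. From $\|R\|\le1/\mu$ and $R'=-R^2$ we get $\|\xi\|=\mathcal O(\mu^{-2})$ and $\|\xi'\|=\mathcal O(\mu^{-3})$, with absolute constants.

Since $(U^\dagger\phi_\mu)'=U^\dagger K_\mu\xi=-i(U^\dagger)'\xi/\ell$, integration by parts gives
\[
\|U(\mu_1)^\dagger\phi_{\mu_1}-\phi_{\mu_0}\|
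\le\sum_{\mu=\mu_0,\mu_1}\|\xi/\ell\|+\int_{\mu_0}^{\mu_1}\|(\xi/\ell)'\|\,d\mu=\mathcal O(\kappa_0^{1/4}).
\]
By Eq.~\eqref{ends}, $U(\mu_1)^\dagger\ket w=\ket\phi+\mathcal O(\kappa_0^{1/4})$. Combining this with Eq.~\eqref{rabi} gives $\sqrt F=\sin(t/\tau_0)+\mathcal O(\kappa_0^{1/4})$, which proves Eq.~\eqref{ramp}.

\section{Lemmas used for the dispersion relation}

\begin{lemma}\label{symbol}
For power-law or nearest-neighbour couplings, $\epsilon_k\asymp\sum_rJ_r\min(1,|k|^2|r|^2)$.
\end{lemma}
\begin{proof}
The upper bound holds term by term, and the nearest-neighbour case is immediate. For the lower bound, replace $J_r$ by the comparable weight $\|r\|_\infty^{-\alpha}$. This weight is a nonnegative combination of the indicator functions of the cubes $\|r\|_\infty\le q$, with $1\le q\le\lfloor L/2\rfloor$. It suffices to treat one cube.

If the cube is the whole torus, the mean of $\cos k\cdot r$ over it is zero. Otherwise the mean is
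\[
\prod_{j=1}^d\frac{\sin[(2q+1)k_j/2]}{(2q+1)\sin(k_j/2)} .
\]
Each normalized Dirichlet kernel in this product has modulus at most $1-c\min(1,q^2k_j^2)$, with an absolute $c>0$. In both cases the mean of $1-\cos k\cdot r$ is at least a constant times $\min(1,q^2|k|^2)$. The claim follows because $|r|\le\sqrt d\,q$ on the cube.
\end{proof}

\begin{lemma}\label{stieltjes}
Let $1<\alpha\le3/2$ and $z_k=2-2\cos k$. There are a constant $c_0\ge0$ and a positive measure $\nu$ on $[0,\infty)$ such that
\[
\epsilon(k)^{-4}=c_0+\int\frac{d\nu(a)}{z_k+a}\qquad(0<|k|\le\pi).
\]
\end{lemma}
\begin{proof}
Insert $r^{-\alpha}=\Gamma(\alpha)^{-1}\int_0^\infty t^{\alpha-1}e^{-rt}dt$ into $\epsilon(k)$ and sum the geometric series. This gives $\epsilon(k)=\mathcal E(z_k)$, where
\[
\mathcal E(z)=\frac1{\Gamma(\alpha)}\int_0^\infty t^{\alpha-1}\coth(t/2)\,\frac{z}{z+4\sinh^2(t/2)}\,dt .
\]
The function $\mathcal E$ is holomorphic on $\mathbb C\setminus(-\infty,0]$ and positive on $(0,\infty)$. It has positive imaginary part in the upper half-plane, so $\arg\mathcal E$ is a bounded harmonic function there. We now bound its boundary values on the negative axis.

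Hurwitz's formula~\cite{DLMF} states that, for $\alpha>1$ and $0<x\le1$,
\[
\zeta(1-\alpha,x)=\frac{2\Gamma(\alpha)}{(2\pi)^\alpha}\sum_{r=1}^\infty\frac{\cos(\pi\alpha/2-2\pi rx)}{r^\alpha}.
\]
With $\sigma=\alpha-1$ and $x=k/2\pi$, it expresses $\epsilon(k)$ as a multiple of $\zeta(-\sigma,x)+\zeta(-\sigma,1-x)-2\zeta(-\sigma,1)$. The three defining series, combined term by term, converge for $\operatorname{Re}\sigma<1$. By analytic continuation in $\sigma$, for $0<k<\pi$,
\begin{equation}
\epsilon(k)=\frac{\pi}{\Gamma(\alpha)|\cos(\pi\alpha/2)|}
\Bigl[k^\sigma+\sum_{m=1}^\infty\bigl((2\pi m+k)^\sigma+(2\pi m-k)^\sigma-2(2\pi m)^\sigma\bigr)\Bigr].
\label{hurwitz}
\end{equation}
The right side equals $\mathcal E(2-2\cos k)$ throughout the strip $0<\operatorname{Re}k<\pi$. The map $k\mapsto2-2\cos k$ takes the upper half of this strip onto the upper half-plane, and it takes the edge $k=iy$, $y>0$, onto the negative axis. On this edge the bracket in Eq.~\eqref{hurwitz} becomes
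\[
y^\sigma e^{i\pi\sigma/2}+2\sum_{m=1}^\infty\bigl[\operatorname{Re}(2\pi m+iy)^\sigma-(2\pi m)^\sigma\bigr].
\]
Each term of the sum is nonnegative. Indeed, $\operatorname{Re}(1+i\tan\beta)^\sigma=\cos(\sigma\beta)/\cos^\sigma\beta\ge1$ for $0\le\beta<\pi/2$, by concavity of $\ln\cos$.

The boundary values of $\arg\mathcal E$ thus lie in $[0,\pi\sigma/2]$ at every nonzero real point. By the maximum principle for bounded harmonic functions, $0\le\arg\mathcal E\le\pi\sigma/2$ in the upper half-plane. Since $\alpha\le3/2$, this angle is at most $\pi/4$, and so $\operatorname{Im}\mathcal E^{-4}\le0$ there.

We finish with the characterization of Stieltjes functions~\cite{SSV}. It states that a function that is holomorphic on $\mathbb C\setminus(-\infty,0]$, nonnegative on $(0,\infty)$, and has nonpositive imaginary part in the upper half-plane, has the form $c_0+\int d\nu(a)/(z+a)$ with $c_0\ge0$ and $\nu$ a positive measure on $[0,\infty)$.
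\end{proof}

\begin{lemma}\label{positive}
For $1<\alpha\le3/2$ and every $n$, all entries of the matrix $Q$ in Eq.~\eqref{kernel} are nonnegative.
\end{lemma}
\begin{proof}
Fix $a>0$ and $r'\ne0$, and put
\[
f(x)=\frac1n\sum_k\frac{e^{ikx}(1-e^{-ikr'})}{z_k+a}.
\]
This function is real, has mean zero, and satisfies
\[
(2+a)f(x)-f(x+1)-f(x-1)=\delta_{x,0}-\delta_{x,r'} .
\]
It is not identically zero, so its maximum is positive. At a maximum the left side is positive, which forces $x=0$. Hence, for every $r$,
\[
\sum_k\frac{(1-e^{ikr})(1-e^{-ikr'})}{z_k+a}=n\,[f(0)-f(r)]\ge0 .
\]
The limit $a\to0$ extends this inequality to $a=0$. Multiplying by $a$ and letting $a\to\infty$ gives it with the denominator replaced by $1$. By Lemma~\ref{stieltjes}, $Q_{rr'}$ is a nonnegative combination of these sums.
\end{proof}

\end{document}
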